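# Ising $n$-fold integrals and integrality of monodromy: self-adjointness and modularity at high temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

The $n$-fold integrals $\tilde\chi^{(n)}$ of the susceptibility of the square Ising model are diagonals of rational functions. This explains their integer coefficients. It does not explain why all computed factors of their differential operators are homomorphic to their adjoints, nor why those of small order are modular. We prove both properties for every odd $n$, that is, for all terms of the high-temperature susceptibility. Every irreducible factor over $\mathbb Q(w)$ has monodromy in $GL_r(\mathbb Z)$ and a symplectic or orthogonal differential Galois group. The non-algebraic factors of order two and three come from modular forms. This proves the high-temperature half of a conjecture of Boukraa, Hassani and Maillard. The proof combines a general criterion, read off from one degenerate fibre, with a tropical computation of that fibre.

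**AMS Classification scheme numbers:** 34M55, 14D07, 32G20, 82B20, 14T90

## 1. Introduction

The susceptibility of the square Ising model is an infinite sum of integrals $\tilde\chi^{(n)}(w)$, with $n$ odd above the critical temperature and even below it [2]. Bostan, Boukraa, Christol, Hassani and Maillard [1] proved that each $\tilde\chi^{(n)}$ is the diagonal of a rational function. They contrasted this *integrality* with two further properties, which they could only observe. The irreducible factors of the minimal operators are *homomorphic to their adjoints*, and the small ones are *modular*.

The evidence comes from large computations for $n\le 6$ [3, 4, 5]. For instance, the operator for $\tilde\chi^{(5)}$ has order 33. Its factors $Z_2$, $F_2$ and $F_3$ come from modular forms [6], and its factor of order twelve is symplectic [7]. Boukraa, Hassani and Maillard conjectured that, for every $n$, all factors have such selected (symplectic or orthogonal) Galois groups [7]; see also [8].

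Being a diagonal does not suffice, as was noticed in [9]. The series ${}_3F_2([\frac13,\frac13,\frac13],[1,1],3^5x)$ is a diagonal, but its monodromy at infinity has a non-real trace, and its operator is not homomorphic to its adjoint.

The missing property turns out to be a second integrality, that of the *monodromy*.

**Theorem 1.** *Let $F$ be $\tilde\chi^{(n)}$ with $n$ odd, or any polynomial over $\mathbb Q(w)$ in these series and their derivatives. Let $\mathcal L$, of order $r$, be an irreducible factor over $\mathbb Q(w)$ of the minimal operator of $F$. Then $\mathcal L$ underlies a polarised variation of $\mathbb Z$-Hodge structure whose limit at $w=0$ is Hodge–Tate. Let $N$ be the logarithm of the unipotent part of its monodromy at $w=0$.*

*(a) The monodromy group of $\mathcal L$ is conjugate to a subgroup of $GL_r(\mathbb Z)$.*

*(b) $\mathcal L$ is homomorphic to its adjoint over $\mathbb Q(w)$. All Jordan blocks of $N$ have sizes of the same parity. The differential Galois group lies in $Sp_r(\mathbb C)$ if these sizes are even, and in $O_r(\mathbb C)$ if they are odd.*

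*(c) If $N=0$, all solutions of $\mathcal L$ are algebraic.*

*(d) If $N\neq0$ and $r=2$, then $\mathcal L$ is equivalent over $\mathbb C(w)$ to an operator with a solution*
$$a(w)\cdot{}_2F_1\Bigl(\bigl[\tfrac1{12},\tfrac5{12}\bigr],[1],\tfrac{1728}{j(w)}\Bigr),$$
*where $a$ is algebraic and $j$ is rational. If $N\ne0$ and $r=3$, then $\mathcal L$ is equivalent, over a finite extension of $\mathbb C(w)$, to the symmetric square of such an operator, with $j$ algebraic.*

*(e) If $N$ has a single Jordan block, the variation is of Calabi–Yau type, with Hodge numbers $(1,\dots,1)$.*

We do not settle the case of even $n$. Section 7 explains where the argument stops.

Section 3 gives a general criterion for integrality of monodromy. Section 4 removes the fermionic factor of $\tilde\chi^{(n)}$ and reduces Theorem 1 to three simple families. Sections 5 and 6 verify the criterion for these families. The proof involves no computer calculation, and it does not require knowing the factors.

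## 2. Recalls on variations and their limits

The Hodge theory used here is in [10, 11, 12].

### 2.1. Variations defined over $\mathbb Q$

Let $B$ be a smooth variety over $\mathbb Q$ and $\mathcal X\to B$ a smooth projective morphism. Its Tate-twisted cohomology $H^i(\mathcal X/B)(k)$ has two sides, identified over $\mathbb C$:

- the *de Rham side*, a filtered vector bundle over $\mathbb Q$ with a regular connection;
- the *Betti side*, a $\mathbb Q$-local system containing a lattice.

By a *variation* we mean a direct sum of sub-variations of Hodge structure of such objects that are rational on both sides. Morphisms must also be rational on both sides. An ample class over $\mathbb Q$ gives polarisations that are rational on both sides. Hence variations form a semisimple category, stable under tensor products, duals and pullbacks.

Over $B=\operatorname{Spec}\mathbb Q$ we need the Tate objects $\mathbb Q(-k)$, of weight $2k$. We also need the object $\varepsilon$ defined by $H^0(\operatorname{Spec}\mathbb Q(\sqrt{-1}))=\mathbb Q\oplus\varepsilon$. We write $\mathbb L$ for the class of the affine line, and for that of $\mathbb Q(-1)$.

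Suppose that $Y\to B$ has a smooth projective compactification $\bar Y$ whose boundary has relative simple normal crossings. Then
$$h^i(Y)=\bigoplus_k\operatorname{gr}^W_kH^i_c(Y/B)$$
is a variation. A *boundary summand* is a Tate twist of a summand of $h^*$ of an open boundary stratum of $\bar Y$.

**Lemma 1.** *Suppose that the fibres of $Y$ are affine of dimension $d$, and put $I(Y)=\operatorname{Im}(H^d_c(Y)\to H^d(Y))$. Then $I(Y)\cong I(Y)^\vee(-d)$. For $i\ne d$, the variation $h^i(Y)$ is a sum of boundary summands. The variation $h^d(Y)$ is the sum of $I(Y)$ and boundary summands.*

*Proof.* By the weight spectral sequence, the part of $h^i(Y)$ of weight less than $i$ comes from the boundary. The part of weight $i$ embeds in $H^i(\bar Y)$. The kernel of $H^i(\bar Y)\to H^i(Y)$ is the Gysin image of the boundary divisors. So what remains is the image of $H^i_c(Y)\to H^i(Y)$. This vanishes for $i\neq d$ by Artin's vanishing theorem, and is self-dual for $i=d$ by Poincaré duality. ∎

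### 2.2. Split variations

Let $S$ be a non-empty open subset of the $w$-line over $\mathbb Q$, which we shrink freely. Let $V$ be a variation on $S$. After a substitution $w=t^e$, its monodromy at $0$ is unipotent.

Let $\lim V$ be the sum of the weight-graded pieces of the limit mixed Hodge structure at $t=0$. Its de Rham side comes from the fibre at $t=0$ of the canonical extension. The functor $\lim$ is exact and commutes with tensor products and duals. For a semistable model over $\mathbb Q$, Steenbrink's spectral sequence is defined over $\mathbb Q$. It computes $\lim V$ from the strata of the special fibre, so $\lim V$ is a variation over $\operatorname{Spec}\mathbb Q$.

We call $V$ *split* if $\lim V$ is a sum of Tate objects $\mathbb Q(-k)$. This property is stable under sums, summands, tensor products and duals.

## 3. A criterion for integrality of monodromy

Factoring an operator over $\mathbb Q(w)$ uses the de Rham rational structure, while monodromy uses the Betti one. A split fibre forces the two to agree on endomorphisms. For a factor singled out by a maximal Jordan block, rationality is a familiar phenomenon; see for instance [13]. The criterion below treats all factors at once.

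**Theorem 2.** *Let $V$ be a split variation on $S$. Let $M$ be an irreducible regular differential module over $\mathbb Q(w)$. Suppose that some composition factor of the monodromy representation of $M$ occurs in that of $V$. Then $M$ is the de Rham side of a summand of $V$, and it satisfies conclusions (a)–(e) of Theorem 1.*

*Proof.* We may assume that $V$ is pure, of weight $k$. Let $A$ be the algebra of complex horizontal endomorphisms of $V$. It is semisimple by Deligne's theorem. By the Riemann–Hilbert correspondence, it has two $\mathbb Q$-forms, $A_{dR}$ and $A_B$.

The algebra $A$ acts on $\lim V\otimes\mathbb C$ and preserves the grading. The kernel of this action is an ideal consisting of nilpotent elements, so it is zero.

On each graded piece, the Betti and de Rham rational structures differ by a power of $2\pi i$. They therefore define the *same* $\mathbb Q$-form $\mathcal E$ of the algebra of graded endomorphisms. Both $A_B$ and $A_{dR}$ lie in $A\cap\mathcal E$, and both span $A$ over $\mathbb C$. Hence
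$$A_B=A\cap\mathcal E=A_{dR}.$$
By the theorem of the fixed part, $A_B$ is a Hodge structure. It embeds in $\mathcal E$, which has type $(0,0)$. So every element of $A_{dR}$ is an endomorphism of the variation $V$.

The modules $M\otimes\mathbb C$ and $V_{dR}\otimes\mathbb C$ are semisimple and share a simple factor. Thus $\operatorname{Hom}(M,V_{dR})\ne0$, and $M$ is cut out by an idempotent of $A_{dR}$. This idempotent defines a summand $V'$ of $V$, which is split and has de Rham side $M$.

It remains to derive (a)–(e).

(a) The Betti side of $V'$ contains a lattice.

(b) The polarisation gives $M\cong M^\vee$ over $\mathbb Q(w)$, and it is $(-1)^k$-symmetric. A Jordan block of size $\ell$ contributes the weights $k-\ell+1,k-\ell+3,\dots,k+\ell-1$ to $\lim V'$. All of these are even, so $\ell\equiv k+1 \pmod 2$.

(c) If $N=0$, then $V'$ has type $(k/2,k/2)$. The monodromy preserves a lattice and a definite form, so it is finite.

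(e) The Hodge numbers of $V'$ are the dimensions of the graded pieces of its Hodge–Tate limit.

(d) If $r=2$, then by (e) a Tate twist of $V'$ is a polarised integral variation of types $(1,0)$ and $(0,1)$. It is therefore the $H^1$ of a family of elliptic curves over $S_{\mathbb C}$, which is not isotrivial since $N\ne0$. The periods of $dx/y$ have the stated form.

If $r=3$, then (b) forces a single block. The image of $N^2$ is a rational isotropic line, so the special orthogonal group of the polarisation is $PGL_2$ over $\mathbb Q$. A subgroup of finite index of the monodromy then lies in the image of a torsion-free subgroup of $SL_2(\mathbb Z)$. On the corresponding finite cover, the Hodge filtration gives an equivariant holomorphic map to the upper half-plane. So $V'$ becomes the symmetric square of the $H^1$ of an elliptic family, up to a twist. ∎

## 4. The $\tilde\chi^{(n)}$ without their fermionic factor

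### 4.1. The integrals

Consider the curve
$$C:\qquad w\,(x+1/x+z+1/z)=1$$
in $\mathbb G_m^2$. For $w\ne0,\pm\frac14$, it is a genus-one curve $\bar C$ with four rational points removed, which we call *cusps*. The functions $x$ and $z$ have simple zeros or poles at the cusps. The involution $T(x,z)=(1/x,1/z)$ has no fixed point on $\bar C$, so it is a translation of order two.

For points $P_i=(x_i,z_i)$ of $C$, put $X=\prod x_i$, $Z=\prod z_i$, and
$$\omega_i=\frac{dz_i}{z_i\,(1/x_i-x_i)},\qquad H(P_i,P_j)=\frac{x_ix_j\,(2-z_i/z_j-z_j/z_i)}{(1-x_ix_j)^2}.$$
Each $\omega_i$ is holomorphic. Up to a constant factor, the definition of $\tilde\chi^{(n)}$ in [1, §4] reads
$$\tilde\chi^{(n)}(w)=\int\ \prod_{i<j}H(P_i,P_j)\cdot\frac{1+X}{1-X}\cdot\frac{\omega_1\wedge\dots\wedge\omega_n}{d\log Z}.\tag{1}$$
For small $w>0$, the cycle is given by $Z=1$, $|z_i|=1$ and $|x_i|<1$.

### 4.2. Three families

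Put $\xi=-xz$. We use three monomial maps $f:C^m\to\mathbb T$ to a torus, each with a base point $b$.

| type | $m$ | $\mathbb T$ | $f$ | $b$ |
|---|---|---|---|---|
| I | odd | $\mathbb G_m^2$ | $(\prod x_i,\prod z_i)$ | $(1,1)$ |
| II | odd | $\mathbb G_m$ | $\prod x_i$ | $1$ |
| III | any $m\ge1$ | $\mathbb G_m$ | $\prod\xi_i$ | $-1$ |

In each case, put $Y=f^{-1}(b)$ and $d=m-\dim\mathbb T$. The symmetries $x\leftrightarrow z$ and $z\mapsto1/z$ of $C$ give equivalent families. Type III will arise at the boundary of type I.

**Proposition 1.** *The variations $h^i(C)$ are split. After shrinking $S$, each $Y$ is smooth over $S$, and each $h^i(Y)$ is the sum of a split variation and of constant variations $\varepsilon(-k)$.*

This is proved in Sections 5 and 6.

### 4.3. Proof of Theorem 1 from Proposition 1

Fix $w$ and an odd integer $n$. As a function of $P$, the factor $H(P,P')$ has divisor $2(P')-2(TP')$, and it is symmetric in $P$ and $P'$. Let $u$ be a uniformising coordinate on $\bar C$, in which $T$ is translation by a half-period $\varpi$. With $\sigma$ the Weierstrass function,
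$$H(P,P')=\text{const}\cdot\frac{\sigma(u-u')^2}{\sigma(u-u'-\varpi)\,\sigma(u-u'+\varpi)}.$$

We now use Frobenius' determinant formula, whose relevance to Ising form factors is known [14]:
$$\det\Bigl[\frac{\sigma(u_i-v_j+\lambda)}{\sigma(\lambda)\sigma(u_i-v_j)}\Bigr]
=\frac{\sigma(\lambda+\sum_i(u_i-v_i))}{\sigma(\lambda)}\cdot\frac{\prod_{i<j}\sigma(u_i-u_j)\sigma(v_j-v_i)}{\prod_{i,j}\sigma(u_i-v_j)}.$$
Take $v_j=u_j+\varpi$ and $\lambda$ generic. The right side is then a non-zero constant times $\prod_{i<j}H(P_i,P_j)$.

On the left side, consider the term indexed by a permutation $\tau$. It is elliptic in each $u_i$, because the multipliers of the row and the column containing $u_i$ cancel. Its poles lie on the hypersurfaces $P_i=TP_{\tau(i)}$.

The integrand of (1) is therefore a sum of forms that are regular on the varieties
$$U_\tau=\{P\in C^n:\ Z=1,\ X\ne1,\ P_i\ne TP_{\tau(i)}\text{ for all }i\}.$$
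These are smooth, since $\{Z=1\}$ is of type II. So the class of the integrand lies in the sum of the images of the local systems $H^{n-1}(U_\tau)$ in $H^{n-1}(\bigcap_\tau U_\tau)$.

The minimal operator of the period $\tilde\chi^{(n)}$ is Fuchsian, and its solutions are spanned by the analytic continuations of $\tilde\chi^{(n)}$. By Poincaré duality, its monodromy representation is a subquotient of $\bigoplus_\tau H^{n-1}_c(U_\tau)$.

By excision and Mayer–Vietoris, every composition factor of $H^*_c(U_\tau)$ occurs in the $H_c^*$ of a closed subvariety of $C^n$. This subvariety is defined by $Z=1$, possibly $X=1$, and some of the equations $P_i=TP_{\tau(i)}$.

These last equations form a graph whose components are paths and cycles. An odd cycle gives the empty set, since $T$ has no fixed point. Along any other component the points alternate as $P,TP,P,\dots$. Hence:

- a component of even size gives a free point of $C$ and contributes nothing to $(X,Z)$;
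- a component of odd size contributes to $(X,Z)$ as a single point does.

The number of components of odd size is odd. So the subvariety is $C^j\times Y$, with $Y$ of type I or II.

Now apply Proposition 1, noting that $\varepsilon(-k)$ has trivial monodromy. Every composition factor of the monodromy of $\tilde\chi^{(n)}$ occurs in a split variation. This property passes to sums, products and derivatives, and to duals. Theorem 2 then applies to every irreducible factor $\mathcal L$. ∎

## 5. The degenerate fibre at $w=0$

### 5.1. Initial degenerations

Give $w$ valuation $1$, and put $\mathbf u=(1,1)$ and $\mathbf v=(1,-1)$. The tropical curve of $C$ consists of the boundary of the square with vertices $\pm\mathbf u,\pm\mathbf v$, together with four diagonal rays pointing outwards.

For a point $a=(a',a'')$ of this curve, replace $(x,z)$ by $(w^{a'}x,w^{a''}z)$ and let $w\to0$. This gives a smooth curve $C_a$.

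| position of $a$ | equation of $C_a$ | the map $\xi:C_a\to\mathbb G_m$ |
|---|---|---|
| open edge $a'=\pm1$ | $x=1$ | isomorphism |
| open edge $a''=\pm1$ | $z=1$ | isomorphism |
| vertex $\pm\mathbf v$ | $x^{\mp1}+z^{\pm1}=1$ | isomorphism onto $\mathbb G_m\setminus\{1\}$ |
| open ray beyond $\pm\mathbf v$ | $xz=-1$ | constant $1$ |
| vertex $\pm\mathbf u$ | $x^{\mp1}+z^{\mp1}=1$ | $(s(s-1))^{\mp1}$, where $s=x^{\mp1}$ |
| open ray beyond $\pm\mathbf u$ | $x=-z$ | $x^2$ |

Except in the first row, $x$ maps $C_a$ isomorphically onto $\mathbb G_m$ or $\mathbb G_m\setminus\{1\}$.

Call $\mathbf a=(a_1,\dots,a_m)$ *balanced* if the monomials defining $f$ have valuation $0$ at $\mathbf a$. For such $\mathbf a$, let $Y_{\mathbf a}$ be the fibre over $b$ of the map $f:\prod C_{a_i}\to\mathbb T$.

**Lemma 2.** *The map $f$ is smooth along $Y_{\mathbf a}$. The class of $Y_{\mathbf a}$ in the Grothendieck ring of varieties lies in $\mathbb Z[\mathbb L]+\mathbb Z[\mathbb L]\cdot[\operatorname{Spec}\mathbb Q(\sqrt{-1})]$. In type II it lies in $\mathbb Z[\mathbb L]$.*

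*Proof.* We compute classes in the Grothendieck ring of varieties over $\mathbb G_m$, with multiplicative convolution $*$. Let $\mathsf I$, $\mathsf D$ and $\mathsf S$ be the classes of the identity map, the point $1$ and the squaring map.

*Type II.* The map is smooth unless all $a_i$ lie on the edges $a'=\pm1$. Since $m$ is odd, such an $\mathbf a$ is not balanced. Only $\mathsf I$ and $\mathsf D$ occur, so the fibres have classes in $\mathbb Z[\mathbb L]$.

*Type III.* At a critical point of $f$, each point lies either over a ray beyond $\pm\mathbf v$, or at $s=\frac12$ over a vertex $\pm\mathbf u$. Balance forces $\mathbf u$ and $-\mathbf u$ to occur equally often. The critical value is then $1$, which differs from $b=-1$.

Let $\mathsf V_\pm$ be the classes of the maps $\xi$ at the vertices $\pm\mathbf u$. Convolution with $\mathsf I$ gives a multiple of $\mathsf I$, and $\mathsf S*\mathsf S=(\mathbb L-1)\mathsf S$. The identity $y^2s(s-1)=(ys)^2(s-1)/s$ gives
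$$\mathsf S*\mathsf V_\pm=\mathsf S*(\mathsf I-\mathsf D).$$
To compute $\mathsf V_+*\mathsf V_-$, put $s=qs'$ in $c=s(s-1)/(s'(s'-1))$. If $q=1$, then $c=1$. If $q\ne1$, then $s'\mapsto c$ is an isomorphism onto $\mathbb G_m\setminus\{q,q^2\}$. Hence
$$\mathsf V_+*\mathsf V_-=(\mathbb L-3)\,\mathsf I-\mathsf S+\mathbb L\,\mathsf D.$$

A balanced $\mathbf a$ involves an edge, or a ray beyond $\pm\mathbf u$, or else equally many factors $\mathsf V_+$ and $\mathsf V_-$. In each case the class of $f$ is a $\mathbb Z[\mathbb L]$-combination of $\mathsf I$, $\mathsf S$ and $\mathsf D$. Their fibres over $-1$ are a point, $\operatorname{Spec}\mathbb Q(\sqrt{-1})$ and the empty set.

*Type I.* Since $m$ is odd, the $a_i$ cannot all be vertices. By symmetry we may assume that $a_1$ lies on an edge $a'=\pm1$ or on a ray beyond $\pm\mathbf v$. Use one equation to eliminate the first point. In the first case, the remaining equation is $\prod_{i\ge2}x_i=1$, and the argument for type II applies. In the second case it is $\prod_{i\ge2}\xi_i=-1$, which is a balanced problem of type III. ∎

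The rescaled models of $C^m$ are smooth over the valuation ring. By Lemma 2, the fibre $f^{-1}(b)$ in each of them is smooth along $Y_{\mathbf a}$. So the $Y_{\mathbf a}$ are the initial degenerations of $Y$, and they are all smooth. This says that $Y$ is *schön* [15, §3]. Every Puiseux point of $Y$ is integral in one of these models. Hence $f$ is smooth along $Y$ after shrinking $S$.

### 5.2. The class of the limit

Let $\mu$ be the Euler valuation on polyhedral sets. It is additive and takes the value $1$ on every non-empty closed convex polyhedron [16]. On a relatively open cell containing no line, it equals $(-1)^{\dim}$ if the cell is bounded, and $0$ otherwise.

For a schön variety, the formula of Katz and Stapledon [17, Theorem 1.2] gives
$$\sum_i(-1)^i[\lim h^i(Y)]=\int[Y_{\mathbf a}]\,d\mu(\mathbf a).\tag{2}$$
It follows by applying Steenbrink's spectral sequence to a toric semistable compactification and to its boundary strata. These models exist over $\mathbb Q[[t]]$ with $w=t^e$ [15]. So (2) holds in the Grothendieck group of variations over $\operatorname{Spec}\mathbb Q$.

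For the curve $C$ itself, the right side of (2) is $4(\mathbb L-2)-4(\mathbb L-1)=-4$. The four cusps are rational, so $\lim H^1(\bar C)=\mathbb Q\oplus\mathbb Q(-1)$. Thus $h^*(C)$ is split.

**Lemma 3.** *The class (2) equals $\mathcal A(\mathbb L)+\varepsilon\,\mathcal B(\mathbb L)$, for polynomials $\mathcal A$ and $\mathcal B$ with $2\deg\mathcal B<d$. In type II, $\mathcal B=0$.*

The shape of the class follows from Lemma 2. The bound on the degree is proved in Appendix A, where $\mathcal B$ is computed exactly. The polynomial $\mathcal B$ is not zero in general, and it remains to show that it only accounts for constant summands.

## 6. The non-constant summands are split

We now prove Proposition 1. It is useful to let the base point vary in $\mathbb T$.

### 6.1. A compactification

The pair formed by $\bar C^m$ and its cusp divisors is toroidal. Along the boundary, the coordinates of $f$ are monomials times units. Choose a projective unimodular subdivision of the cone complex such that the valuation of each coordinate of $f$ has constant sign on every cone. On the resulting modification of $\bar C^m$, the map $f$ extends to a morphism to $(\mathbb P^1)^{\dim\mathbb T}$.

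Consider an open boundary stratum lying over $\mathbb T$. Up to a torus factor, it is
$$C^{m'}\times R_{\mathbf u}^{\,b_1}\times R_{\mathbf v}^{\,b_2},\qquad m'+b_1+b_2=m,\quad m'<m.$$
Here $R_{\mathbf u}=\{x=-z\}$ and $R_{\mathbf v}=\{xz=-1\}$ are the punctured tangent lines at the cusps, and $f$ is given by the same monomials. Up to torus factors, the fibres of these strata are as follows.

- In type II, they are $C^{m'}$.
- In type III, over $c\in\mathbb G_m$, they are fibres of type III with $m'$ points if $b_1=0$. (If also $m'=0$, they are empty near $b$.) If $b_1\ge1$, they are the étale double covers $y^2\prod_{i\le m'}\xi_i=c$ of $C^{m'}$.
- In type I, over $(X,Z)$, eliminating a point of $R_{\mathbf v}$ gives one of the fibres just listed for type III, with $c=-XZ$. If $b_2=0$, the same holds with $c=-X/Z$, after applying $z\mapsto1/z$.

By Section 5.1, all strata are smooth over $\mathbb T\times S$ at the points lying over $\{b\}\times S$. By properness, there is a neighbourhood $U$ of $\{b\}\times S$ over which the fibres of $f$ form a family $\mathcal Y\to U$ with a relative simple normal crossings compactification.

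### 6.2. The double covers

Let $\kappa$ be the rank-one variation on $\mathbb G_m$ attached to $\sqrt c$. In type I, pull it back by $c=-XZ$; the choice $c=-X/Z$ gives the same variation. In types I and III, the restriction of $\kappa$ to $b$ is $\varepsilon$.

Let $\mathcal K$ be the rank-one local system on $C$ attached to $\sqrt\xi$. The function $\xi$ has degree two on $\bar C$, with one double zero and one double pole. So $\sqrt\xi$ defines a connected étale double cover of $\bar C$, again of genus one.

The anti-invariant part of the cohomology of this complete cover is zero. Each cusp has two rational preimages, because the leading term of $\xi$ there is $1$ or $x^2$. Therefore
$$h^*(C,\mathcal K)=\mathbb Q(0)^4,\quad\text{in degree }1.\tag{3}$$
It follows that the $h^*$ of a double cover in Section 6.1 is the sum of $h^*(C)^{\otimes m'}$ and copies of $\kappa$.

**Lemma 4.** *In types I and III, no Tate twist of $\kappa$ is a summand of $h^i(\mathcal Y)$ for $i\ne d$.*

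*Proof.* Fix $w$, and put $K=Rf_*\mathbb C[m]$ on $\mathbb T$. We use the Mellin transform of Gabber and Loeser. It sends constructible complexes on $\mathbb T$ to coherent complexes on the character torus, and its derived fibre at a character is the twisted cohomology. It is $t$-exact for the perverse and standard $t$-structures ([18, Theorem 3.4.1]; see [19] for the complex setting).

By (3), Poincaré duality and the Künneth formula, $R\Gamma(\mathbb T,K\otimes\kappa)$ is concentrated in degree $0$. By Nakayama's lemma, so is the Mellin transform of $K$ near the character $\kappa$. By $t$-exactness, for $j\ne0$ the Mellin transform of ${}^pH^jK$ vanishes near $\kappa$.

The Mellin transform of the perverse sheaf $\kappa[\dim\mathbb T]$ is a non-zero skyscraper at $\kappa$. So this perverse sheaf is not a constituent of ${}^pH^jK$ for $j\neq0$.

Over $U$, we have ${}^pH^jK=R^{d+j}f_*\mathbb C\,[\dim\mathbb T]$. Hence $\kappa$ is not a composition factor of $R^if_*\mathbb C$ for $i\ne d$. Poincaré duality gives the same conclusion for $R^if_!\mathbb C$. ∎

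### 6.3. End of the proof of Proposition 1

In type II, all boundary summands are split. By Lemmas 1 and 3, so is $I(Y)$.

In types I and III, call a variation on $U$ *admissible* if it is a sum of Tate twists of $\kappa$ and of a variation whose restriction to $\{b\}\times S$ is split. We claim that every $h^i(\mathcal Y)$ is admissible. We treat type III by induction on $m$, and then type I.

By Sections 6.1 and 6.2 and the cases already treated, all boundary summands are admissible. By Lemma 1, it is enough to show that $I(Y)$ is split.

For $i\ne d$, Lemmas 1 and 4 show that $h^i(Y)$ is split. So the terms $\varepsilon(-k)$ in (2) all come from degree $d$, and they cannot cancel. By Lemma 3, $\lim h^d(Y)$ is a sum of Tate objects and of objects $\varepsilon(-k)$ with $2k<d$.

The same is true of its summand $\lim I(Y)$. But $I(Y)\cong I(Y)^\vee(-d)$. If $\varepsilon(-k)$ occurred in $\lim I(Y)$, then so would $\varepsilon(-(d-k))$. The inequalities $2k<d$ and $2(d-k)<d$ cannot both hold. Hence $I(Y)$ is split.

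This proves the claim. Restricting to $\{b\}\times S$ gives Proposition 1, and with it Theorem 1. ∎

## 7. Comments

**Remark: the ground field.** Theorem 1 concerns factorisation over $\mathbb Q(w)$. It does not assert that a factor remains irreducible over $\overline{\mathbb Q}(w)$. Its proof does show that the factors have monodromy over $\mathbb Z$, and not merely over a ring of algebraic integers. This is why the factors of order two involve classical modular forms, and never Hilbert modular forms for a larger field.

**Remark: even $n$.** The reduction of Section 4.3 then leads to families with $m$ even, for which Lemma 2 fails. Half of the points can lie on the edge $a'=1$ and half on the edge $a'=-1$. The equation $X=1$ then degenerates, at the next order in $w$, to
$$\sum_i\pm\,(z_i+1/z_i)=0.$$
We see no reason for this variety to have only Tate cohomology. The low-temperature case of the conjecture therefore remains open.

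## 8. Conclusion

The high-temperature Ising integrals have two integrality properties, with different sources. Their series are integral because they are diagonals [1]. The monodromy of their irreducible factors is integral because, apart from constant summands, the underlying families degenerate at $w=0$ to Tate objects over $\mathbb Q$. The second property yields the homomorphism to the adjoint, the symplectic and orthogonal Galois groups, and the modular forms, for every odd $n$.

Theorem 2 is not specific to the Ising model. It gives the same conclusions for any diagonal whose monodromy factors occur in a split variation.

## Appendix A. Proof of Lemma 3

We treat types I and III. By Lemma 2, the polynomial $\mathcal B$ is determined by point counts modulo large primes $p$:
$$\int\#Y_{\mathbf a}(\mathbb F_p)\,d\mu=\mathcal A(p)+\epsilon_p\,\mathcal B(p),\qquad\epsilon_p=\Bigl(\frac{-1}p\Bigr).$$
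We detect the equation $f=b$ with multiplicative characters. The integral then becomes a sum of $m$-fold convolutions with respect to $\mu$, evaluated at $0$. For this convolution, the indicator functions of closed convex polyhedra multiply by Minkowski sum.

### A.1. One diagonal

Write $[y]$ for the indicator of a point $y$, and $\rho_y$ for that of the closed half-line $\mathbb R_{\ge0}\,y$. Put
$$\lambda_y=p\,[0]-(p-1)\rho_y,\qquad\psi_y=-[y]*\lambda_y.$$
Thus $\psi_y$ equals $-1$ at $y$, and $p-1$ on the open ray beyond $y$. Its integral is $-1$.

Since $\rho_y*\rho_y=\rho_y$, we have $\lambda_y^{*j}=p^j[0]-(p^j-1)\rho_y$. Also, $\rho_y*\rho_{-y}$ is the indicator of the whole line. Evaluating $\lambda_y^{*j}*\lambda_{-y}^{*j'}$ at $(j'-j)y$ gives
$$(\psi_y^{*j}*\psi_{-y}^{*j'})(0)=(-1)^{j+j'}D_{jj'},\qquad D_{jj'}=1-p^{\min(j,j')}+p^j\delta_{jj'}.\tag{4}$$

For a non-trivial character $\alpha$ of $\mathbb F_p^\times$, put $\varphi_\alpha(a)=\sum_{P\in C_a(\mathbb F_p)}\alpha(\xi(P))$. Let $\nu$ be the quadratic character. The table of Section 5.1 gives
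$$\varphi_\nu=\psi_{\mathbf u}+\psi_{-\mathbf u}+\psi_{\mathbf v}+\psi_{-\mathbf v},$$
$$\varphi_\alpha=J[\mathbf u]+\bar J[-\mathbf u]+\psi_{\mathbf v}+\psi_{-\mathbf v}\qquad(\alpha^2\ne1).$$
Here $J$ is a Jacobi sum up to sign, so $J\bar J=p$.

In the calculations below, only terms with equally many factors $J$ and $\bar J$ survive at $0$. So all characters with $\alpha^2\ne1$ contribute the same amount, multiplied by $\alpha(-1)$, and
$$\sum_{\alpha^2\ne1}\alpha(-1)=-1-\epsilon_p.\tag{5}$$
The trivial character contributes a polynomial in $p$. We write $\{\ell\}=(p^\ell-1)/(p-1)$.

### A.2. Type III

Push forward by $a\mapsto a'+a''$. The function $\psi_{\mathbf v}+\psi_{-\mathbf v}$ becomes $-2[0]$. The base point $b=-1$ gives the factor $\alpha(-1)$. By (4) and (5),
$$(p-1)\,\mathcal B(p)=\sum_{j+j'+k=m}\frac{m!}{j!\,j'!\,k!}\,(-1)^{j+j'}(-2)^k\,(D_{jj'}-p^j\delta_{jj'}).$$
Hence
$$\mathcal B(p)=(-1)^{m+1}\sum_{j+j'+k=m}\frac{m!}{j!\,j'!\,k!}\,2^k\,\{\min(j,j')\}.$$
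Therefore $2\deg\mathcal B\le m-2<d$.

### A.3. Type I

The characters are $\alpha(x)\beta(z)$. Suppose first that $\beta\ne\alpha^{\pm1}$. Then the character sums vanish on the rays and on at least one pair of opposite edges. Their support lies in $\{a'=\pm1\}$ or in $\{a''=\pm1\}$. Since $m$ is odd, the $m$-fold convolution vanishes at $0$.

A character with $\beta=\alpha\ne1$ contributes $\alpha(-1)\,\varphi_\alpha^{*m}(0)$. By symmetry, so does the one with $\beta=\alpha^{-1}$. These two characters coincide when $\alpha=\nu$.

The diagonals $\mathbb R\mathbf u$ and $\mathbb R\mathbf v$ are transverse, so values at $0$ multiply. Let $\sum'$ denote summation over $j+j'+k+k'=m$, weighted by the multinomial coefficient. Then
$$(p-1)^2\,\mathcal B(p)=-{\sum}'\bigl(D_{jj'}D_{kk'}-p^j\delta_{jj'}D_{kk'}-D_{jj'}\,p^k\delta_{kk'}\bigr).$$
Since $m$ is odd, $\delta_{jj'}\delta_{kk'}=0$. The bracket therefore factors, and (4) gives
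$$\mathcal B(p)=-{\sum}'\,\{\min(j,j')\}\,\{\min(k,k')\}.$$
Therefore $2\deg\mathcal B\le m-5<d$. ∎

## References

[1] Bostan A, Boukraa S, Christol G, Hassani S and Maillard J-M 2012 Ising $n$-fold integrals as diagonals of rational functions and integrality of series expansions: integrality versus modularity, arXiv preprint, November 2012

[2] Wu T T, McCoy B M, Tracy C A and Barouch E 1976 Spin-spin correlation functions for the two-dimensional Ising model: exact theory in the scaling region *Phys. Rev. B* **13** 316–374

[3] Zenine N, Boukraa S, Hassani S and Maillard J-M 2004 The Fuchsian differential equation of the square lattice Ising model $\chi^{(3)}$ susceptibility *J. Phys. A* **37** 9651–9668

[4] Bostan A, Boukraa S, Guttmann A J, Hassani S, Jensen I, Maillard J-M and Zenine N 2009 High order Fuchsian equations for the square lattice Ising model: $\tilde\chi^{(5)}$ *J. Phys. A* **42** 275209

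[5] Boukraa S, Hassani S, Jensen I, Maillard J-M and Zenine N 2010 High-order Fuchsian equations for the square lattice Ising model: $\chi^{(6)}$ *J. Phys. A* **43** 115201

[6] Bostan A, Boukraa S, Hassani S, van Hoeij M, Maillard J-M, Weil J-A and Zenine N 2011 The Ising model: from elliptic curves to modular forms and Calabi–Yau equations *J. Phys. A* **44** 045204

[7] Boukraa S, Hassani S and Maillard J-M 2014 The Ising model and special geometries, arXiv:1402.6291

[8] Boukraa S, Hassani S, Maillard J-M and Weil J-A 2013 Differential algebra on lattice Green functions and Calabi–Yau operators, arXiv:1311.2470

[9] Bostan A, Boukraa S, Maillard J-M and Weil J-A 2015 Diagonals of rational functions and selected differential Galois groups, arXiv:1507.03227

[10] Deligne P 1971 Théorie de Hodge II *Publ. Math. IHÉS* **40** 5–57

[11] Schmid W 1973 Variation of Hodge structure: the singularities of the period mapping *Invent. Math.* **22** 211–319

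[12] Peters C and Steenbrink J 2008 *Mixed Hodge Structures* (Berlin: Springer)

[13] Xiao Y and Wu Z 2026 Rational Hodge splitting and Galois uniqueness for a Hulek–Verrill threefold, arXiv:2612.04977

[14] Iorgov N and Lisovyy O 2011 Ising correlations and elliptic determinants *J. Stat. Phys.* **143** 33–59

[15] Helm D and Katz E 2012 Monodromy filtrations and the topology of tropical varieties *Canad. J. Math.* **64** 845–868, arXiv:0804.3651

[16] Barvinok A 2008 *Integer Points in Polyhedra* (Zürich: European Mathematical Society)

[17] Katz E and Stapledon A 2014 Tropical geometry, the motivic nearby fiber and limit mixed Hodge numbers of hypersurfaces, arXiv:1404.3000

[18] Gabber O and Loeser F 1996 Faisceaux pervers $\ell$-adiques sur un tore *Duke Math. J.* **83** 501–606

[19] Liu Y, Maxim L and Wang B 2017 Mellin transformation, propagation, and abelian duality spaces, arXiv:1709.02870
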